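# Provable Exact Representation of Boolean Functions from Approximate Sums of Signed Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signed interaction is a product of Boolean variables and negated Boolean variables. Suppose that $f:\{0,1\}^p\to\{0,1\}$ is everywhere within $1/3$ of a linear combination of $W$ signed interactions. Chattopadhyay, Dahiya and Lovett asked whether an exact representation of $f$ can be superpolynomially larger on the logarithmic scale, and ruled this out for monotone $f$. We rule it out for every $f$. There is always an exact representation whose coefficients are integers with absolute values summing to at most
$$\exp\big(O(\log^2W\cdot\log(2+p/\log^2W))\big).$$
The same holds when $W$ bounds the $\ell_1$ norm of the approximating coefficients instead of their number. The bound is optimal up to the constant in the exponent. More generally, we classify product dictionaries of sets over a finite alphabet: a bound of this type holds if the one-feature sets are closed under intersection, and otherwise approximation can save exponentially. The proof follows a random path through a tree of restrictions and bounds the depth-weighted prevalence of every signed interaction on that path.

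## 1 Introduction

Linear combinations of conjunctions are a basic way to describe functions of many features. In machine learning they are the functions computed by rule lists with additive scores, random forests and boosted trees. In complexity theory they are sparse polynomials in the literals $x_k$ and $1-x_k$. Such a sum often only approximates the Boolean function of interest, and it is natural to ask how much this slack can save.

For polynomial degree the saving is at most polynomial [13], and in fact at most quadratic [1]. For the number of terms, the answer depends on which terms are allowed. Chattopadhyay, Dahiya and Lovett [5, Section 1] posed two questions:

- **Signed interactions.** If all products of literals are allowed, can the approximate sparsity or weight of a total Boolean function be superpolynomially smaller than the exact one, on the logarithmic scale?
- **General dictionaries.** Which properties of the family of allowed terms prevent such a gap?

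As in [5], factors polylogarithmic in the number $p$ of variables are disregarded in these questions. Some dependence on $p$ is unavoidable. We settle the first question, and we settle the second for product dictionaries of sets.

**Signed interactions on random paths.** Behr, Wang, Li and Yu [2] modelled regression functions as sums of signed Boolean interactions, in their Locally Spiky Sparse (LSS) model. To recover the interactions from a forest, they descend each tree by fair coin flips and record how often a set of signed features occurs on the path. This *depth-weighted prevalence* (DWP) is at most $2^{-d}$ for every set of $d$ signed features, whatever the tree and the model coefficients, because every feature has a branch that contradicts its sign.

We apply this idea to a different tree. Its edges either fix a feature or leave it free. Whenever an edge would leave a literal free, an equally likely sibling edge contradicts that literal. The bound $2^{-d}$ therefore persists, for all sign patterns at once.

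**Our contributions.**

1) Every total Boolean function with approximate signed sparsity or weight at most $W$ has exact signed sparsity and weight at most $\exp(O(\log^2W\cdot\log(2+p/\log^2W)))$ (Corollary 1). This answers the first question in the negative. A similar bound holds for sums of boxes in $\mathbb R^p$ (Corollary 2).

2) Suppose that terms are products of one-feature indicators from a fixed spanning family that includes the constant $1$. Then the logarithms of exact and approximate complexity are polynomially related, up to a factor $\log p$, if and only if the family is closed under intersection (Theorem 3).

3) The bound in 1) is sharp. This holds for weight when $W_0\le W\le 2^{\sqrt p}$, where $W_0$ is an absolute constant, and for sparsity when also $W\ge p^2$ (Theorem 4). For larger $W$ the trivial bound $2^p$ takes over.

**Existing theoretical works.** Earlier results fall into two groups.

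The first group shows that approximation can help exponentially. In the Fourier basis, AND has sparsity $2^p$ but approximate sparsity $O(p^2)$; see [4] and the account in [5]. Cheung et al. [8] proved an exponential gap, on the logarithmic scale, for the Fourier $\ell_1$ norm.

The second group shows that it cannot. The closest work is [5]. For *unsigned* interactions, that is, ordinary monomials, it proves the bound $\exp(O(\log^2W\log p))$, confirming a conjecture of Knop et al. [12]. Bhattacharya et al. [3] later obtained a communication version for AND-functions. For signed interactions, [5] proves the bound $\exp(O(\log^4W\log^3p))$ when $f$ is monotone. To our knowledge, no quasipolynomial bound was known for general $f$.

Neither argument of [5] covers the general signed case. The unsigned argument works with the unique expansion of $f$ into monomials, and signed expansions are not unique. The monotone argument yields small decision trees, as does the derandomization of tree size in [6]. But the Sink function of [7] on $m$-vertex tournaments is a sum of $m$ signed interactions and needs decision trees of size $2^{\Omega(m)}$ [5].

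We take the outline of our proof from the unsigned argument of [5]. It restricts variables adaptively, randomizes only when the complexity is spread over several restrictions, shows that terms of high degree rarely survive, and ends with the degree theorem of [1]. The new step is to track the cheapest representation over *all* sign patterns, and to branch three ways: to the two slices of a function and to their difference. The identities behind this step are the Shannon and Davio expansions of switching theory [9, 14]. Three-way branching is what makes the signed prevalence bound of [2] available.

Section 2 defines the dictionaries, and Section 3 the restriction tree and its DWP. Section 4 states the main results, and Section 5 treats sharpness. Section 6 is a discussion. The proofs are in Section 7.

## 2 Interaction dictionaries to describe Boolean functions

Let $\Sigma$ be an alphabet with $K\ge2$ letters, and let $\mathcal I$ be a family of nonempty subsets of $\Sigma$. Logarithms are to base 2. An *interaction* on $\Sigma^p$ is a function
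$$C(x)=\prod_{k=1}^p\mathbf 1(x_k\in I_k),\qquad I_1,\dots,I_p\in\mathcal I .$$

**Definition 1 (Interaction sums).** For a sum $P=\sum_{j=1}^J\beta_jC_j$ of interactions with real coefficients, the *sparsity* is $J$, the *weight* is $\sum_j|\beta_j|$, and the *size* is $\sum_j\min(1,|\beta_j|)$.

The size is at most the sparsity and at most the weight, so it lets us treat both together.

Write $\mathrm{spar}(f)$ and $\mathrm{wt}(f)$ for the least sparsity and least weight of a sum equal to $f$. Write $\widetilde{\mathrm{spar}}(f)$ and $\widetilde{\mathrm{wt}}(f)$ for the corresponding minima over sums with $\|f-P\|_\infty\le1/3$. For an integer-valued function $F$, let $Z(F)$ be the least weight of a sum that equals $F$ and has integer coefficients. Then
$$\mathrm{spar}(F)\le Z(F),\qquad \mathrm{wt}(F)\le Z(F).$$
A function of no variables is an integer $c$, and $Z(c)=|c|$.

We consider three conditions on $\mathcal I$.

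- **C1 (Omission)** $\Sigma\in\mathcal I$.

This allows an interaction to ignore a feature.

- **C2 (Completeness)** The indicators of the members of $\mathcal I$ span $\mathbb R^\Sigma$.

This says that every function on $\Sigma^p$ is an interaction sum. We assume C1 and C2 throughout.

- **C3 (Closure)** If $I,I'\in\mathcal I$ and $I\cap I'\ne\emptyset$, then $I\cap I'\in\mathcal I$.

Under C3, every nonempty $L\subseteq\Sigma$ lies in a smallest member of $\mathcal I$, denoted $\mathrm{cl}(L)$. Two constants of $\mathcal I$ then enter our bound.

- The *breadth* $b\le K$ is the least integer such that every nonempty $L$ has a nonempty subset $L_0$ with $|L_0|\le b$ and $\mathrm{cl}(L_0)=\mathrm{cl}(L)$.
- $M=\max_{u\in\Sigma}Z(\delta_u)$, where $\delta_u$ is the indicator of the letter $u$. Lemma 1 shows that $M$ is finite.

The main examples all satisfy C1–C3.

| Dictionary | $\Sigma$ | $\mathcal I$ | $b$ | $M$ |
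|---|---|---|---|---|
| Unsigned | $\{0,1\}$ | $\Sigma,\{1\}$ | 1 | 2 |
| Signed | $\{0,1\}$ | $\Sigma,\{0\},\{1\}$ | 2 | 1 |
| Boxes | $\{1,\dots,K\}$ | all intervals | 2 | 1 |

Signed interactions are called *generalized monomials* in [5]. Their sparsity and weight are denoted there by $\mathrm{gspar}$ and $\mathrm{gwt}$. Unlike in the recovery results of [2], the interactions in a sum may overlap arbitrarily.

## 3 Depth-weighted prevalence for a restriction tree

In this section C1–C3 hold, $f:\Sigma^p\to\{0,1\}$ is not identically zero, and $\lambda\ge2KM$ is a parameter.

### 3.1 The restriction tree

A node at level $k$ carries a nonzero integer-valued function $F(x_k,\dots,x_p)$. The root has level 1 and carries $f$. The leaves have level $p+1$ and carry integers. For $u\in\Sigma$, the *slice* $F_u$ is obtained from $F$ by setting $x_k=u$.

> **Algorithm 1: Split$(F,\lambda)$**
>
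> 1. Call a function $G(x_{k+1},\dots,x_p)$ *large* if $Z(G)\ge Z(F)/\lambda$. Let $L=\{u:F_u\text{ is large}\}$ and $H=\mathrm{cl}(L)$.
> 2. Choose a nonempty $L_0\subseteq L$ with $|L_0|\le b$ and $\mathrm{cl}(L_0)=H$. Choose $a\in L_0$.
> 3. If $F_v-F_a$ is large for some $v\in H$, choose one such $v$ and call the node *branching*. For each $u\in L_0$, it has a child $F_u$, reached by an edge labelled $x_k=u$. It has one further child $F_v-F_a$, reached by a *free edge* labelled $x_k\in\{a,v\}$.
> 4. Otherwise the node has the single child $F_a$, reached by an edge labelled $x_k=a$.

Ties are broken in any fixed way. Lemma 2 shows that $L\neq\emptyset$ and that all children are nonzero, so the tree is well defined.

For the signed dictionary the rule is simple. A node branches exactly when $F_0$, $F_1$ and $F_1-F_0$ are all large. Its children are then these three functions, up to the sign of the last.

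### 3.2 Depth-weighted prevalence

Draw a path $\mathcal P$ from the root to a leaf by choosing a uniformly random child at each node. The *depth* of a path is its number of branching nodes. For the signed dictionary, a path of depth $D$ has probability $3^{-D}$.

Let $S$ be the set of levels at which $\mathcal P$ takes a free edge. The edge labels fix each coordinate outside $S$, and confine each coordinate $k\in S$ to two letters $a_k,v_k$. Encoding $a_k$ by $0$ and $v_k$ by $1$ identifies the resulting subset of $\Sigma^p$ with $\{0,1\}^S$. We write $G|_{\mathcal P}$ for the restriction of a function $G$ to this cube. The restriction of an interaction is either zero or a product of literals.

**Definition 2 (DWP).** For an interaction $C$ and an integer $d\ge0$,
$$\mathrm{DWP}_d(C)=\Pr_{\mathcal P}\big(C|_{\mathcal P}\text{ is nonzero and has at least }d\text{ literals}\big).$$

## 4 Main results

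**Illustrative example.** Use the signed dictionary, and suppose that every node branches. Let $C=x_1(1-x_2)$. At each of the first two levels, one edge satisfies the literal of $C$, one contradicts it, and one leaves it free. Hence
$$\mathrm{DWP}_2(C)=\tfrac19,\qquad \mathrm{DWP}_1(C)=\left(\tfrac23\right)^2-\tfrac19=\tfrac13 .$$
Now delete the edges $x_k=1$. This leaves the two-way choice that suffices for unsigned monomials. The interaction $\prod_{k\le s}(1-x_k)$ is then never contradicted, and it keeps $s/2$ literals on average. The third edge removes this obstruction.

In general the tree is adaptive and many nodes do not branch. The following analogue of the upper bound in [2] holds regardless.

**Theorem 1 (General upper bound).** *Assume C1–C3. For every restriction tree, every interaction $C$ and every $d\ge0$,*
$$\mathrm{DWP}_d(C)\le2^{-d}.$$

This leads to our main result.

**Theorem 2.** *There is an absolute constant $A$ with the following property. Assume C1–C3. Let $f:\Sigma^p\to\{0,1\}$ be everywhere within $1/3$ of an interaction sum of size at most $W$, where $W\ge2$. Put $\ell=\log W$. Then*
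$$Z(f)\le\Big(KM\big(2+p/\ell^2\big)\Big)^{A\,b\,\ell^2}.$$

**Proof sketch.** The proof has three steps.

1. Along a path, $Z$ hardly decreases at a non-branching node, and it drops by at most a factor $\lambda$ at a branching node. So if $Z(f)$ is large, every path is deep, and a random path has many free edges.
2. The integer at the leaf is nonzero, and it is the top coefficient of $f|_{\mathcal P}$. Thus $f|_{\mathcal P}$ has full degree $|S|$.
3. By Theorem 1, the approximating sum usually restricts to a polynomial of degree $O(\ell)$, up to a small error. The degree theorem of [1] then gives $|S|=O(\ell^2)$. Hence some path is shallow, and $Z(f)$ is small. ∎

**Corollary 1 (Signed interactions).** *Let $f:\{0,1\}^p\to\{0,1\}$ be nonzero, and let $W\ge2$. If $\widetilde{\mathrm{spar}}(f)\le W$ or $\widetilde{\mathrm{wt}}(f)\le W$ in the signed dictionary, then*
$$\log\mathrm{spar}(f),\ \log\mathrm{wt}(f)\ \le\ \log Z(f)=O\Big(\log^2W\cdot\log\big(2+p/\log^2W\big)\Big).$$

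This answers the first question for both sparsity and weight. For monotone functions, it improves the exponent $\log^4W\log^3p$ of [5].

**Corollary 2 (Real features).** *Let $f:\mathbb R^p\to\{0,1\}$ be everywhere within $1/3$ of a linear combination of $J\ge2$ indicators of axis-parallel boxes. Then $f$ equals an integer combination of box indicators with weight at most $\exp(O(\log^2J\cdot\log(pJ)))$.*

Boxes may be unbounded, and each endpoint may be open or closed. Corollary 2 applies to any weighted ensemble of axis-aligned trees with $J$ leaves in total whose output always lies within $1/3$ of $\{0,1\}$.

**Remark 1.** The proof uses only the two expansions (1) and (2) of Section 7.1. It therefore remains valid if $Z$ is replaced by the cost of the cheapest recursive application of these expansions. For fixed $\mathcal I$, recursion over all slices and differences finds such a representation in time polynomial in $K^p$, without knowledge of the approximating sum.

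The closure condition cannot be weakened.

**Theorem 3 (Classification).** *Fix $\mathcal I$ satisfying C1 and C2.*

- *(Closed families) If C3 holds, then for all $p$, all $W\ge2$ and all nonzero $f:\Sigma^p\to\{0,1\}$ with $\min(\widetilde{\mathrm{spar}}(f),\widetilde{\mathrm{wt}}(f))\le W$,*
$$\log Z(f)=O_{\mathcal I}\big(\log^2W\cdot\log(2+p)\big).$$
- *(Other families) If C3 fails, then for every $p$ there is $f:\Sigma^p\to\{0,1\}$ with*
$$\widetilde{\mathrm{wt}}(f)\le\tfrac54,\qquad\widetilde{\mathrm{spar}}(f)=O(p\log K),\qquad\min(\mathrm{spar}(f),\mathrm{wt}(f))\ge e^{p/|\mathcal I|}.$$

**Remark 2.** Consider features with three ordered values. Suppose that an interaction may impose at most one inequality, $x_k\le\gamma$ or $x_k\ge\gamma$, on each feature. Then C3 fails, and approximation can save exponentially. Allowing both inequalities on the same feature restores C3 and removes the gap.

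## 5 Sharpness of the bound

In this section the dictionary is the signed one. It is observed in [5], for unsigned monomials, that OR forces a nearly quadratic dependence on $\log W$ and that a threshold function forces a dependence on $p$. We combine the two effects in one function, for which the product of the two factors is necessary.

Split $p=km$ variables into $k\ge1$ blocks of size $m\ge2$. Let $h_{k,m}(x)=1$ exactly when every block contains exactly one $1$.

**Theorem 4.** *Let $r=\lceil\sqrt{6k}\,\rceil$. Then*
$$\mathrm{spar}(h_{k,m})=\mathrm{wt}(h_{k,m})=m^k,\qquad\widetilde{\mathrm{wt}}(h_{k,m})\le17^r,\qquad\widetilde{\mathrm{spar}}(h_{k,m})\le\big\lceil288\cdot17^{2r}(p+1)\big\rceil .$$
*Consequently, there are absolute constants $c,W_0>0$ such that, whenever $W_0\le W\le2^{\sqrt p}$, some $f:\{0,1\}^p\to\{0,1\}$ has $\widetilde{\mathrm{wt}}(f)\le W$ and*
$$\log\mathrm{spar}(f),\ \log\mathrm{wt}(f)\ \ge\ c\log^2W\cdot\log\big(2+p/\log^2W\big).$$
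*If also $W\ge p^2$, then this function has $\widetilde{\mathrm{spar}}(f)\le W$.*

The case $k=1$ has bounded approximate weight and exact weight $p$. So no bound in terms of $W$ alone is possible.

## 6 Discussion

Signed expansions are not unique, but the proof does not need a canonical one. At each feature there are two possibilities. Either one slice carries almost all of the cost, or there are enough costly slices to contradict every interaction that a free edge would keep alive. The second case is what gives a prevalence bound independent of signs and coefficients.

The results have three limits. They concern functions that are Boolean and well approximated on the *whole* product domain, since the restricted cube must lie in that domain. They produce sums with cancellation rather than decision trees, as the Sink function shows they must. Finally, Theorem 3 covers products of indicator functions. The general question of [5] remains open for dictionaries with real-valued factors or without product structure. We also do not claim that the dependence on $b$, $K$ and $M$ in Theorem 2 is optimal.

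## 7 Proofs

We use the following published result, which rests on Huang's theorem [11].

**Fact (Aaronson, Ben-David, Kothari, Rao and Tal [1, Theorem 4]).** *There is an absolute constant $C_0$ such that, if $g:\{0,1\}^s\to\{0,1\}$ is everywhere within $5/12$ of a real polynomial of degree at most $d$, then the multilinear polynomial of $g$ has degree at most $C_0d^2$.*

The theorem in [1] is stated for error $1/3$. To obtain the form above, first compose the approximating polynomial with a fixed univariate polynomial that maps $[-\frac5{12},\frac5{12}]$ into $[-\frac13,\frac13]$ and $[\frac7{12},\frac{17}{12}]$ into $[\frac23,\frac43]$. Such a polynomial exists by the Weierstrass theorem.

### 7.1 Properties of the restriction tree

In Sections 7.1–7.3, C1–C3 hold.

**Lemma 1.** *Each $\delta_u$ is an integer combination of indicators of members of $\mathcal I$. Hence $M$ is finite, and so is $Z(F)$ for every integer-valued $F$.*

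*Proof.* Let $v\in\mathrm{cl}(\{u\})$ with $v\ne u$. Then $\mathrm{cl}(\{v\})\subseteq\mathrm{cl}(\{u\})$. The inclusion is strict, since otherwise every member of $\mathcal I$ would contain both or neither of $u,v$, contrary to C2. Now use
$$\delta_u=\mathbf 1_{\mathrm{cl}(\{u\})}-\sum_{v\in\mathrm{cl}(\{u\})\setminus\{u\}}\delta_v$$
and induct on $|\mathrm{cl}(\{u\})|$. Every integer-valued function is an integer combination of products of the $\delta_u$. ∎

The quantity $Z$ is subadditive. If $G$ is a function of $x_{k+1},\dots,x_p$, then
$$Z(\mathbf 1_I(x_k)G)\le Z(G)\quad(I\in\mathcal I),\qquad Z(\delta_u(x_k)G)\le M\,Z(G).$$
For any $H\in\mathcal I$ and $a\in H$, a function $F(x_k,\dots,x_p)$ has the two expansions
$$F=\sum_{u\in\Sigma}\delta_u(x_k)F_u, \tag{1}$$
$$F=\mathbf 1_H(x_k)F_a+\sum_{v\in H\setminus\{a\}}\delta_v(x_k)(F_v-F_a)+\sum_{v\notin H}\delta_v(x_k)F_v . \tag{2}$$
Both are verified by substituting each letter for $x_k$.

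**Lemma 2.** *Let $F\neq0$ be integer-valued, and let $\lambda\ge2KM$. In Algorithm 1, the set $L$ is nonempty. Every child $G$ of a branching node satisfies $Z(G)\ge Z(F)/\lambda$. The child of a non-branching node satisfies*
$$Z(F_a)\ge(1-KM/\lambda)\,Z(F).$$

*Proof.* If no slice were large, (1) would give $Z(F)\le KM\,Z(F)/\lambda\le Z(F)/2$. This is impossible because $Z(F)\ge1$.

The children of a branching node are large by construction.

At a non-branching node, apply (2) with $H=\mathrm{cl}(L)$. No difference $F_v-F_a$ with $v\in H$ is large. No slice $F_v$ with $v\notin H$ is large, because $L\subseteq H$. The two sums in (2) have $K-1$ terms in total, so
$$Z(F)\le Z(F_a)+(K-1)M\,Z(F)/\lambda .\qquad∎$$

**Lemma 3.** *Let $\mathcal P$ be any root-to-leaf path, with depth $D$ and set of free levels $S$. Then $f|_{\mathcal P}$ has degree exactly $|S|$, and*
$$Z(f)\le4^{pKM/\lambda}(2\lambda)^D .$$

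*Proof.* Put $g=f|_{\mathcal P}$, and let $c$ be the integer at the leaf. It is obtained from $f$ by evaluating in each coordinate outside $S$ and taking a difference in each coordinate of $S$. Therefore
$$c=\sum_{y\in\{0,1\}^S}(-1)^{|S|-|y|}g(y),$$
where $|y|$ is the number of ones in $y$. This is the coefficient of $\prod_{k\in S}y_k$ in the multilinear polynomial of $g$.

Lemma 2 and the inequality $1-z\ge4^{-z}$, valid for $0\le z\le1/2$, give
$$|c|=Z(c)\ge\lambda^{-D}\,4^{-pKM/\lambda}\,Z(f)>0 .$$
Thus $\deg g=|S|$. Since $g$ is Boolean and free edges occur only at branching nodes, $|c|\le2^{|S|}\le2^D$. Comparing the two bounds on $|c|$ proves the lemma. ∎

**Lemma 4.** *If every root-to-leaf path has depth at least $D_0$, then the random path satisfies*
$$\mathrm E\,2^{-|S|}\le\exp\Big(-\frac{D_0}{2(b+1)}\Big).$$

*Proof.* Put $\rho=1-\frac1{2(b+1)}$. We prove the following claim by induction from the leaves. Suppose that all paths from a node to a leaf contain at least $j$ branching nodes, and let $N$ be the number of free edges on a random such path. Then $\mathrm E\,2^{-N}\le\rho^j$.

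The claim is trivial for $j=0$, and it passes unchanged through a non-branching node. A branching node has $s\le b+1$ children, and exactly one is reached by a free edge. By induction, the expectation at that node is at most
$$\Big(\frac{s-1}s+\frac1{2s}\Big)\rho^{j-1}\le\rho^j .$$
Apply the claim at the root and use $1-z\le e^{-z}$. ∎

### 7.2 Proof of Theorem 1

Fix $C=\prod_k\mathbf 1(x_k\in I_k)$. Call an edge labelled $x_k=u$ *contradicting* if $u\notin I_k$. Call a branching node at level $k$ *critical* if $I_k$ contains exactly one of the node's letters $a,v$.

If $C|_{\mathcal P}$ is nonzero, then $\mathcal P$ has no contradicting edge. In that case the literals of $C|_{\mathcal P}$ correspond exactly to the free edges that $\mathcal P$ takes at critical nodes.

*Every critical node has a contradicting edge.* Indeed, if $L_0\subseteq I_k$, then $H=\mathrm{cl}(L_0)\subseteq I_k$. Since $a,v\in H$, the node would not be critical.

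Let $q(t,d)$ be the probability that a random path from node $t$ takes no contradicting edge and takes at least $d$ free edges at critical nodes. We show that $q(t,d)\le2^{-d}$ for all $d\geq0$, by induction from the leaves. The case $d=0$ is trivial, so let $d\ge1$.

- At a leaf, $q(t,d)=0$.
- At a node that is not critical, $q(t,d)$ is at most the average of $q(t',d)$ over the children $t'$.
- At a critical node with $s\ge2$ children, one edge is contradicting and another is free. Hence
$$q(t,d)\le\frac{0+2^{-(d-1)}+(s-2)\,2^{-d}}{s}=2^{-d}.$$

Finally, $\mathrm{DWP}_d(C)\le q(\text{root},d)\le2^{-d}$. ∎

### 7.3 Proof of Theorem 2 and its corollaries

We may assume that $f\ne0$. Let $P=\sum_j\beta_jC_j$ have size at most $W$ and satisfy $\|f-P\|_\infty\le1/3$. Build the restriction tree of $f$ with
$$\lambda=KM(2+p/\ell^2).$$
Let $D_0$ be the least depth of a root-to-leaf path. Put $d=\lceil\log(48W)\rceil$. Since $\ell\ge1$, we have $d\le8\ell$.

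**Step 1: removing the terms of high degree.** Call an index $j$ *bad* for $\mathcal P$ if $C_j|_{\mathcal P}$ is nonzero and has at least $d$ literals. Put
$$Y=\sum_{j\text{ bad}}\min(1,|\beta_j|).$$
Theorem 1 gives $\mathrm EY\le W2^{-d}\le1/48$. By Markov's inequality, $Y<1/12$ with probability at least $3/4$.

On this event, every bad index has $|\beta_j|<1$, so $\sum_{j\text{ bad}}|\beta_j|<1/12$. Deleting the bad terms from $P|_{\mathcal P}$ leaves a polynomial of degree less than $d$. This polynomial is everywhere within $5/12$ of $f|_{\mathcal P}$.

**Step 2: bounding the number of free edges.** By Lemma 3, $f|_{\mathcal P}$ has degree $|S|$. Step 1 and the Fact therefore give
$$\Pr\big(|S|\le C_0d^2\big)\ge3/4 .$$

**Step 3: finding a shallow path.** Combining Step 2 with Lemma 4,
$$\tfrac34\,2^{-C_0d^2}\le\mathrm E\,2^{-|S|}\le\exp\Big(-\frac{D_0}{2(b+1)}\Big).$$
Hence $D_0\le2(b+1)(C_0d^2+1)=O(b\ell^2)$.

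Apply Lemma 3 to a path of depth $D_0$. Since $pKM/\lambda\le\ell^2$ and $\lambda\ge4$,
$$Z(f)\le4^{\ell^2}(2\lambda)^{D_0}\le\lambda^{\ell^2+2D_0}\le\lambda^{Ab\ell^2}$$
for an absolute constant $A$. ∎

*Proof of Corollary 1.* The size of a sum is at most both its sparsity and its weight. Apply Theorem 2 with $K=2$, $b=2$ and $M=1$. ∎

*Proof of Corollary 2.* On each axis, choose $2J$ distinct points that include all finite endpoints of the $J$ boxes. They divide the axis into $K=4J+1$ ordered cells: the points themselves and the open intervals that remain.

The approximating sum is constant on each product of cells. So is $f$, because $f$ is the nearest integer to that sum. Each of the given boxes is a product of intervals of cells, and each interval of cells is an interval of $\mathbb R$. Apply Theorem 2 to the box dictionary with $W=J$, $b=2$ and $M=1$. ∎

### 7.4 Proofs of Theorems 3 and 4

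The next two lemmas do not require C3. The first is the standard sampling argument [4, 10].

**Lemma 5.** *An interaction sum of weight $w>0$ is everywhere within $1/12$ of a sum of sparsity at most $n=\lceil288w^2(p\ln K+1)\rceil$.*

*Proof.* Draw $n$ independent indices, choosing $j$ with probability $|\beta_j|/w$. Average the corresponding functions $w\,\mathrm{sign}(\beta_j)C_j$. By Hoeffding's inequality, the error at a given point exceeds $1/12$ with probability at most $2\exp(-n/(288w^2))$. A union bound over the $K^p$ points gives a failure probability of at most $2/e<1$. ∎

**Lemma 6.** *Let $\Phi$ be a random linear functional with $|\Phi(f)|=1$ always. Suppose that every interaction $C$ satisfies $\Phi(C)\in\{0,\pm1\}$ always and $\Pr(\Phi(C)\ne0)\le\eta$. Then every interaction sum equal to $f$ has size at least $1/\eta$.*

*Proof.* If $f=\sum_j\beta_jC_j$, then $\sum_{j:\Phi(C_j)\ne0}|\beta_j|\ge1$. It follows that
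$$\sum_{j:\Phi(C_j)\ne0}\min(1,|\beta_j|)\ge1 .$$
Take expectations. ∎

*Proof of Theorem 3.* The first assertion follows from Theorem 2.

For the second, choose $I',I''\in\mathcal I$ whose intersection $H$ is nonempty and does not belong to $\mathcal I$. Put
$$f(x)=\prod_{k=1}^p\mathbf 1_H(x_k),\qquad Q(x)=\prod_{k=1}^p\frac{\mathbf 1_{I'}(x_k)+\mathbf 1_{I''}(x_k)}2 .$$
The function $Q$ is an average of interactions. It equals $1$ where $f=1$, and it lies in $[0,1/2]$ elsewhere. Thus $Q-1/4$ has weight at most $5/4$ and is within $1/4$ of $f$. Lemma 5 gives $\widetilde{\mathrm{spar}}(f)=O(p\log K)$.

For each $I\in\mathcal I$, define a functional $\varphi_I$ on $\mathbb R^\Sigma$ as follows.

- If $H\not\subseteq I$, let $\varphi_I$ be evaluation at a letter of $H\setminus I$.
- Otherwise $H\subsetneq I$. Let $\varphi_I$ be evaluation at a letter of $H$ minus evaluation at a letter of $I\setminus H$.

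In both cases $\varphi_I(\mathbf 1_H)=1$ and $\varphi_I(\mathbf 1_I)=0$, and $\varphi_I$ takes values in $\{0,\pm1\}$ on indicators.

Choose $I$ uniformly from $\mathcal I$, independently for each coordinate. Let $\Phi$ be the tensor product of the resulting functionals. Lemma 6 applies with $\eta=(1-1/|\mathcal I|)^p\le e^{-p/|\mathcal I|}$. ∎

*Proof of Theorem 4.* Write $h=h_{k,m}$.

**Exact representations.** The function $h$ is a sum of $m^k$ point indicators, which gives the upper bounds.

For the lower bounds, choose one position uniformly in each block and evaluate at $1$ there. At each other position, use a fair coin to choose between evaluation at $0$ and the difference "value at $1$ minus value at $0$". All choices are independent. Let $\Phi$ be the tensor product of these functionals. They act on the possible factors as follows.

| Factor | at $0$ | at $1$ | difference |
|---|---|---|---|
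| $1$ | $1$ | $1$ | $0$ |
| $x_i$ | $0$ | $1$ | $1$ |
| $1-x_i$ | $1$ | $0$ | $-1$ |

After the chosen positions are set to $1$, the function $h$ becomes the product of $1-x_i$ over all other positions. Hence $|\Phi(h)|=1$.

Now take a signed interaction, and suppose that exactly $t$ of its factors in a given block differ from $1-x_i$. For that block to contribute a nonzero value, the chosen position must be one of these $t$. Each of the other $t-1$ then gives a nonzero value with probability $1/2$. So the block contributes a nonzero value with probability $(t/m)2^{1-t}\le1/m$. Lemma 6 applies with $\eta=m^{-k}$.

**Approximate representations.** For a block $B$ containing $z$ ones, define
$$Q_B=2\prod_{i\in B}\frac{1+(1-x_i)}2-2\prod_{i\in B}(1-x_i)=2^{1-z}-2\cdot\mathbf 1(z=0).$$
This sum has weight at most $4$. It equals $1$ when $z=1$, and it lies in $[0,1/2]$ otherwise. Put
$$y_0=\frac{2k}{2k-1},\qquad y=\frac{y_0}k\sum_BQ_B .$$
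Then $y$ has weight at most $8$. It equals $y_0$ where $h=1$, and it lies in $[0,1]$ where $h=0$.

Let $T_r$ be the Chebyshev polynomial of degree $r$. It is bounded by $1$ in absolute value on $[0,1]$. It is convex on $[1,\infty)$, with $T_r(1)=1$ and $T_r'(1)=r^2$. Hence
$$T_r(y_0)\ge1+\frac{r^2}{2k-1}\ge4 ,$$
and $T_r(y)/T_r(y_0)$ is within $1/4$ of $h$.

A product of signed interactions is a signed interaction or zero, so weight is submultiplicative. The recurrence $T_{j+1}=2yT_j-T_{j-1}$ then shows that $T_r(y)$ has weight at most $17^r$. This bounds $\widetilde{\mathrm{wt}}(h)$, and Lemma 5 bounds $\widetilde{\mathrm{spar}}(h)$.

**Choice of parameters.** Let $\ell=\log W\le\sqrt p$. Put $k=\lfloor c_1\ell^2\rfloor$ and $m=\lfloor p/k\rfloor$. Choose the absolute constant $c_1\le1/4$ small enough, and then $W_0$ large enough, that all $W\ge W_0$ satisfy
$$k\ge c_1\ell^2/2\ge1,\qquad17^{2r}\le W^{1/4}.$$
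Since $p\geq\ell^2$, we have $m\ge4p/\ell^2-1\ge2+p/\ell^2$.

Let $f$ be $h_{k,m}$ with $p-km$ dummy variables added. Fixing dummy variables increases neither sparsity nor weight. So both $\log\mathrm{spar}(f)$ and $\log\mathrm{wt}(f)$ are at least
$$k\log m\ge\frac{c_1}2\,\ell^2\log(2+p/\ell^2),$$
while $\widetilde{\mathrm{wt}}(f)\le17^r\le W$. If also $W\ge p^2$, then
$$\widetilde{\mathrm{spar}}(f)\le288W^{1/4}(\sqrt W+1)+1\le W,$$
after increasing $W_0$ if necessary. ∎
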